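\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\FFF}{\mathfrak{F}}
\newcommand{\GGG}{\mathfrak{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RC}{\mathbf{RC}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\AQFT}{\mathbf{AQFT}}
\newcommand{\FQFT}{\mathbf{FQFT}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}
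\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\uund}[1]{\underline{\underline{#1}}}
\newcommand{\eb}[1]{\langle #1\rangle}
\newcommand{\sk}{\vspace{2mm}}

\title{A short proof of the equivalence theorem\\ for algebraic and functorial QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bunk, MacManus and Schenkel proved that algebraic quantum field theories (AQFTs) are equivalent to globally hyperbolic Lorentzian functorial quantum field theories (FQFTs), provided that both are additive and satisfy the time-slice axiom. This paper gives a simpler proof of their theorem in its full generality. The AQFT associated with an FQFT is defined by a single directed colimit, which requires neither axiom and is additive by construction. Additivity of the FQFT then says exactly that the algebra of a Cauchy surface is the algebra of its chronological past, and the time-slice axiom identifies the latter with the algebra of the whole spacetime. The argument needs no Grothendieck constructions and no extension theorem for Cauchy surfaces.
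\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, functorial quantum field theory, Lorentzian bordisms, operads, additivity

\paragraph*{MSC 2020:} 81Txx, 18M60, 53C50

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
Quantum field theory (QFT) has several mathematical axiomatizations, each built around a different aspect of the subject. Algebraic QFT (AQFT) \cite{HK,BFV} starts from the localization of observables and describes a theory by algebras attached to spacetime regions. Functorial QFT (FQFT) \cite{Atiyah,Segal,ST} starts from evolution and describes a theory by data on hypersurfaces which are propagated along bordisms. Comparison theorems allow results to be moved between such frameworks, and simple proofs of them make it visible what each hypothesis is for.
\sk

Passages from FQFT to AQFT, modeled on the change from the Schr\"odinger to the Heisenberg picture, were studied by Schreiber \cite{Schreiber}, see also Johnson-Freyd \cite{JF}. For globally hyperbolic spacetimes, Bunk, MacManus and Schenkel showed in \cite{BMS1} that the time evolution of an AQFT defines an algebra-valued FQFT. In \cite{BMS} they admitted bordisms which start from several partial Cauchy surfaces and obtained, in every dimension $m\geq 1$, an equivalence of categories
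\begin{equation}\label{eqn:main}
\AQFT_m^{W,\add}\,\simeq\,\FQFT_m^{W,\add}\quad.
\end{equation}
The superscripts stand for the time-slice axiom and additivity. These two hypotheses had appeared earlier in the comparison of AQFTs with prefactorization algebras by Benini, Perin and Schenkel \cite{BPS}, which was revisited in \cite{BCGS}.
\sk

The only proof of \eqref{eqn:main} that we know of is the original one. Its main work is the passage from an FQFT $\FFF$ to an AQFT $\bbA_\FFF$. There, $\bbA_\FFF(M)$ is defined as a colimit over the Cauchy surfaces of $M$. Spacetime embeddings do not act on this index set. Their action on the algebras is therefore defined through a second colimit, supplied by additivity, and through the Bernal--S\'anchez theorem \cite{BS06} on extending compact achronal sets to Cauchy surfaces. Additivity of $\bbA_\FFF$ is then established with two Grothendieck constructions and two finality arguments, see \cite[Construction 5.4, Lemma 5.6 and Lemma B.7]{BMS}.
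\sk

The aim of this paper is to prove \eqref{eqn:main} without these steps. Let $\QQ_M$ be the directed set of pairs $(U,S)$, where $U\subseteq M$ is a relatively compact causally convex open subset and $S$ is a Cauchy surface of $U$. For an \emph{arbitrary} FQFT $\FFF$ we set
\begin{equation}
\bbA_\FFF(M)\,\coloneqq\,\colim_{(U,S)\in\QQ_M}\FFF(U,S)\quad.
\end{equation}
This is an AQFT because embeddings preserve relative compactness, and it is additive because $M\mapsto\QQ_M$ preserves directed unions. The key idea is to compare it with $\FFF$ through the chronological past of a Cauchy surface $\Sigma\subset M$, regarded as a spacetime in its own right. There is a natural span
\begin{equation}\label{eqn:span}
\FFF(M,\Sigma)~\longleftarrow~\bbA_\FFF\big(I^-_M(\Sigma)\big)~\longrightarrow~\bbA_\FFF(M)\quad.
\end{equation}
Invertibility of the left arrow is the very definition of additivity for $\FFF$. Given this, the time-slice axiom makes the middle term independent of $\Sigma$. The right arrow is then invertible as well, since the pasts of the Cauchy surfaces exhaust $M$.
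\sk

Several ingredients are taken from earlier work. The functor $\bbF$ from AQFTs to FQFTs is that of \cite{BMS1,BMS}. The set $\QQ_M$ occurs in the proof of \cite[Lemma 5.6]{BMS}, where it provides an auxiliary description of algebras that have already been constructed. The idea of controlling general embeddings by relatively compact ones goes back to \cite{BPS}, see also \cite{BCGS}. Our contribution is to build the entire AQFT on $\QQ_M$, before any axiom is imposed, and to deduce the theorem from \eqref{eqn:span}. We do not simplify the construction of the bordism operad, whose existence is presupposed by the statement \eqref{eqn:main}. Apart from this existence, no result of \cite{BMS1,BMS} is used.
\sk

The paper is organized as follows. Section \ref{sec:AQFT} fixes the notation for AQFTs. Section \ref{sec:bord} recalls the bordism operad and proves two identities in it. Section \ref{sec:FQFT} recalls FQFTs and introduces $\QQ_M$. In Section \ref{sec:equivalence} we construct the two functors and prove \eqref{eqn:main} as Theorem \ref{theo:equivalence}. Remark \ref{rem:same} shows that our quasi-inverse agrees with the one in \cite{BMS}. Appendix \ref{app:Lorentz} contains the required Lorentzian geometry, whose deepest input is Geroch's time function.


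\section{\label{sec:AQFT}Preliminaries on algebraic QFTs}
The definitions of AQFTs, bordisms and FQFTs below are those of \cite{BMS}, in a lighter notation. Fix $m\geq 1$. A \emph{spacetime} is an oriented and time-oriented Lorentzian $m$-manifold $M$, possibly disconnected, which has a \emph{Cauchy surface}, i.e.\ a subset that every inextendible timelike curve meets exactly once. The morphisms of the category $\Loc_m$ of spacetimes are the isometric open embeddings which preserve both orientations and have causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface of the target.
\sk

By a \emph{region} of $M$ we mean a causally convex open subset $U\subseteq M$. It is a spacetime, and we denote its inclusion by $\iota_U^M$. We write $U\Subset M$ if $U$ is a region with compact closure in $M$, and $\RC_M$ for the set of these regions, ordered by inclusion. The chronological and causal future/past are denoted by $I^\pm_M$ and $J^\pm_M$. For Cauchy surfaces $\Sigma,\Sigma'$ of $M$ we write
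\begin{equation}
\Sigma^-\,\coloneqq\, I^-_M(\Sigma)\quad,\qquad \Sigma\leq\Sigma'~:\Longleftrightarrow~\Sigma\subseteq J^-_M(\Sigma')\quad.
\end{equation}

The colored symmetric operad $\PP_m$ has the spacetimes as its objects. An operation $\und f:\und M\to N$ of arity $n\geq 0$ is a tuple of morphisms $f_i:M_i\to N$ such that no causal curve joins two different images. Operations are composed componentwise and permuted as tuples. We write $\und f\,\uund g$ for the composite of $\und f$ with a tuple $\uund g=(\und g_1,\dots,\und g_n)$ of operations, and $\und f\vert_{\und U}$ for the restriction of $\und f$ to regions $U_i\subseteq M_i$.
\sk

Let $\TT$ be a cocomplete closed symmetric monoidal category and $\CC\coloneqq\mathbf{Alg}_{\mathsf{uAs}}(\TT)$ the symmetric monoidal category of unital associative algebras in $\TT$. We regard $\CC$ as an operad whose operations are the morphisms $\bigotimes_i A_i\to B$. Directed colimits and tensor products in $\CC$ are computed in $\TT$. Hence $\CC$ has directed colimits and $\otimes$ preserves them in each variable, which is all that we shall use about $\CC$. It follows that a finite tensor product of directed colimits is the colimit over the product of the index sets. Values on tuples denote tensor products, for example $\AAA(\und M)=\bigotimes_i\AAA(M_i)$, $\AAA(\uund g)=\bigotimes_i\AAA(\und g_i)$ and $\AAA(\iota_{\und U}^{\und M})=\bigotimes_i\AAA(\iota_{U_i}^{M_i})$.

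\begin{defi}\label{def:AQFT}
$\AQFT_m$ is the category of multifunctors $\AAA:\PP_m\to\CC$ and multinatural transformations. An AQFT $\AAA$ satisfies the \emph{time-slice axiom} if it sends Cauchy morphisms to isomorphisms. It is \emph{additive} if, for every $M$, the morphisms $\AAA(\iota_U^M)$ exhibit $\AAA(M)$ as $\colim_{U\in\RC_M}\AAA(U)$. The superscripts $W$ and $\add$ indicate the corresponding full subcategories.
\end{defi}


\section{\label{sec:bord}The globally hyperbolic Lorentzian bordism operad}
We recall the operad $\BB_m$ on which FQFTs are defined. It is called $\tau(\mathscr{L}\!\mathscr{B}\mathsf{op}_m)$ in \cite{BMS}.

\paragraph{Objects:} An object is a spacetime with a Cauchy surface, written $(M,\Sigma)$. A \emph{collar} is a region of $M$ containing $\Sigma$. Inclusions of collars are Cauchy morphisms.

\paragraph{Operations:} A \emph{bordism} $(N,\und\alpha,\beta):(\und M,\und\Sigma)\to(M',\Sigma')$ of arity $n\geq0$ consists of a spacetime $N$, an operation $\und\alpha:\und V\to N$ in $\PP_m$ and a Cauchy morphism $\beta:V'\to N$, where $V_i\subseteq M_i$ and $V'\subseteq M'$ are collars. If $n=1$ and $\alpha$ is Cauchy, one speaks of a \emph{Cauchy bordism} and requires
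\begin{subequations}
\begin{equation}\label{eqn:weak}
\alpha(\Sigma)\,\subseteq\, J^-_N\big(\beta(\Sigma')\big)\quad.
\end{equation}
Otherwise one requires the stronger condition
\begin{equation}\label{eqn:strong}
\cl_N\Big(\bigcup\nolimits_i\alpha_i(\Sigma_i)\Big)\,\subseteq\, I^-_N\big(\beta(\Sigma')\big)\quad.
\end{equation}
\end{subequations}
We call $\alpha_i(\Sigma_i)$ the incoming surfaces and $\beta(\Sigma')$ the outgoing surface. The bordism is \emph{equivalent} to a bordism $(\tilde N,\und{\tilde\alpha},\tilde\beta)$ with the same source and target if there are a region $Z\subseteq N$ containing all these surfaces and a Cauchy morphism $h:Z\to\tilde N$ such that $h\alpha_i=\tilde\alpha_i$ and $h\beta=\tilde\beta$ on suitable collars. The operations of $\BB_m$ are the equivalence classes $[N,\und\alpha,\beta]$. The identities are $[M,\id_M,\id_M]$, and permutations act on the tuple $\und\alpha$.

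\paragraph{Compositions:} Let $b=[N,\und\alpha,\beta]$ be as above and let $a_i=[L_i,\und\gamma_i,\delta_i]$ have target $(M_i,\Sigma_i)$. Denote by $O_i\subseteq M_i$ the intersection of the domains of $\alpha_i$ and $\delta_i$. The subsets
\begin{equation}\label{eqn:trim}
N^+\coloneqq\Big(N\setminus\cl_N\bigcup\nolimits_iJ^-_N\big(\alpha_i(\Sigma_i)\big)\Big)\cup\bigcup\nolimits_i\alpha_i(O_i)\quad,\qquad
L_i^-\coloneqq J^-_{L_i}\big(\delta_i(O_i)\big)
\end{equation}
are regions containing the respective incoming and outgoing surfaces. Gluing them along $\alpha_i(x)\sim\delta_i(x)$, for $x\in O_i$, gives a spacetime $P$ with a Cauchy morphism $p:N^+\to P$ and an operation $\und q:\und{L^-}\to P$ in $\PP_m$. The composite is
\begin{equation}\label{eqn:composite}
b\,\und a\,\coloneqq\,\big[P,\,\und q\,\uund\gamma,\,p\,\beta\big]\quad,
\end{equation}
where the collars are shrunk to the preimages of $L_i^-$ and $N^+$. That these prescriptions make sense and define an operad is the content of \cite[Section 3]{BMS}, and we take it as part of the setting.
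\sk

Our proof works almost entirely with bordisms of the following simple kind.
\begin{defi}
Let $\und f:\und M\to N$ be an operation in $\PP_m$, and let $\Sigma_i\subset M_i$ and $\Sigma'\subset N$ be Cauchy surfaces. If $(N,\und f,\id_N)$ is a bordism, we call its class an \emph{embedding bordism} and denote it by $\eb{\und f}:(\und M,\und\Sigma)\to(N,\Sigma')$.
\end{defi}

The next two lemmas show that embedding bordisms compose like maps and determine all other bordisms. Versions of both are also used in \cite[Section 5]{BMS}.

\begin{lem}\label{lem:glue}
In the situation of \eqref{eqn:composite}, suppose that $\und k:\und L\to N$ is an operation in $\PP_m$ with $k_i\delta_i=\alpha_i$ on $O_i$ for all $i$. Then $(N,\und k\,\uund\gamma,\beta)$ is a bordism and represents $b\,\und a$. In particular, composable embedding bordisms satisfy
\begin{equation}\label{eqn:embcomp}
\eb{\und f}\,\eb{\uund g}\,=\,\eb{\und f\,\uund g}\quad.
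\end{equation}
\end{lem}
\begin{proof}
The inclusion of $N^+$ and the maps $k_i$ combine to a local isometry $h:P\to N$ which preserves both orientations. The $k_i$ are injective with disjoint images. So $h$ is injective if every $x\in L_i^-$ with $k_i(x)\in N^+$ lies in $\delta_i(O_i)$. For $x\in J^+_{L_i}(\delta_i(\Sigma_i))$ this follows from causal convexity of $\delta_i(O_i)$. Any other $x$ lies in the past of the Cauchy surface $\delta_i(\Sigma_i)$, so that $k_i(x)\in J^-_N(\alpha_i(\Sigma_i))$. By \eqref{eqn:trim} we then have $k_i(x)\in\alpha_j(O_j)=k_j\delta_j(O_j)$ for some $j$, which forces $j=i$ and $x\in\delta_i(O_i)$.

Thus $h$ identifies $P$ with an open subset of $N$. The outgoing surface $\beta(\Sigma')$ is a Cauchy surface of both, so $h$ is a Cauchy morphism by Lemma \ref{lem:geo}~(d). It is the required equivalence, once we know that $(N,\und k\,\uund\gamma,\beta)$ is a bordism. This is clear if \eqref{eqn:composite} is a Cauchy bordism. Otherwise the union $Y$ of the incoming surfaces satisfies \eqref{eqn:strong} in $P$. Then $\cl_N(Y)$ avoids the open set $I^+_N(\beta(\Sigma'))$ because $Y$ does, and it avoids $\beta(\Sigma')\subset P$ because $\cl_N(Y)\cap P=\cl_P(Y)$. Hence \eqref{eqn:strong} holds in $N$.

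For \eqref{eqn:embcomp}, take $\und k=\und f$.
\end{proof}

\begin{lem}\label{lem:zigzag}
Let $b=[N,\und\alpha,\beta]:(\und M,\und\Sigma)\to(M',\Sigma')$ have collars $\und V$ and $V'$. Equip $V_i$, $V'$ and $N$ with the Cauchy surfaces $\Sigma_i$, $\Sigma'$ and $\beta(\Sigma')$. Then $e\coloneqq[N,\id_N,\beta]:(N,\beta(\Sigma'))\to(M',\Sigma')$ satisfies
\begin{equation}
b\,\eb{\iota_{\und V}^{\und M}}\,=\,e\,\eb{\und\alpha}\quad,\qquad e\,\eb{\beta}\,=\,\eb{\iota_{V'}^{M'}}\quad.
\end{equation}
\end{lem}
\begin{proof}
For any collar $V\subseteq M$, the inclusion is an equivalence which shows that $[V,\id_V,\id_V]=\eb{\iota_V^M}$ as operations $(V,\Sigma)\to(M,\Sigma)$. With these representatives, Lemma \ref{lem:glue} for $\und k=\und\alpha$ gives $b\,\eb{\iota_{\und V}^{\und M}}=[N,\und\alpha,\beta]$, now with source $(\und V,\und\Sigma)$. For $k=\id_N$ it gives $e\,\eb{\und\alpha}=[N,\und\alpha,\beta]$ and $e\,\eb\beta=[N,\beta,\beta]$. Finally, $\beta$ is an equivalence from $(V',\id_{V'},\id_{V'})$ to $(N,\beta,\beta)$.
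\end{proof}


\section{\label{sec:FQFT}Globally hyperbolic Lorentzian functorial QFTs}
\begin{defi}\label{def:FQFT}
$\FQFT_m$ is the category of multifunctors $\FFF:\BB_m\to\CC$ and multinatural transformations. An FQFT satisfies the \emph{time-slice axiom} if it sends Cauchy bordisms to isomorphisms. Such FQFTs form the full subcategory $\FQFT_m^W$.
\end{defi}

By Lemma \ref{lem:zigzag}, every $\FFF\in\FQFT_m^W$ is determined by its values on embedding bordisms:
\begin{equation}\label{eqn:zigzag}
\FFF[N,\und\alpha,\beta]\,=\,\FFF\eb{\iota_{V'}^{M'}}~\FFF\eb{\beta}^{-1}~\FFF\eb{\und\alpha}~\FFF\eb{\iota_{\und V}^{\und M}}^{-1}\quad.
\end{equation}

\begin{defi}\label{def:Q}
For a spacetime $M$, let $\QQ_M$ be the set of pairs $(U,S)$ with $U\Subset M$ and $S$ a Cauchy surface of $U$. We write $(U,S)\leq(U',S')$ if $U\subseteq U'$ and the inclusion defines an embedding bordism $\eb{\iota_U^{U'}}:(U,S)\to(U',S')$.
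\end{defi}

By \eqref{eqn:embcomp}, this is a preorder and every FQFT restricts to a diagram on it. The relation does not refer to $M$, so $\QQ_X\subseteq\QQ_M$ carries the induced preorder for every region $X\subseteq M$.
\sk

Call an operation $\und g:\und L\to M$ \emph{bounded} if its images lie in a compact subset of $M$. Given Cauchy surfaces $R_i\subset L_i$, we say that $(U,S)\in\QQ_M$ \emph{receives} $\und g$ if these images lie in $U$ and $\und g$ defines an embedding bordism $\eb{\und g}:(\und L,\und R)\to(U,S)$.

\begin{lem}\label{lem:directed}
Every bounded operation with target $M$ is received by some element of $\QQ_M$. The preordered set $\QQ_M$ is directed.
\end{lem}
\begin{proof}
Let $K\subseteq M$ be compact. Lemma \ref{lem:geo}~(a) provides $U\Subset M$ containing $K$ and, applied in $U$, a Cauchy surface $S$ with $K\subseteq I^-_U(S)$. By \eqref{eqn:strong}, the pair $(U,S)$ receives every operation whose images lie in $K$. For $K=\cl_M(U_1\cup U_2)$ it is an upper bound of $(U_1,S_1)$ and $(U_2,S_2)$.
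\end{proof}

For $(M,\Sigma)\in\BB_m$, each $(U,S)\in\QQ_{\Sigma^-}$ has an embedding bordism $\eb{\iota_U^M}:(U,S)\to(M,\Sigma)$. For any FQFT $\FFF$, the morphisms $\FFF\eb{\iota_U^M}$ induce
\begin{equation}\label{eqn:kappa}
\kappa_{(M,\Sigma)}\,:\,\colim_{(U,S)\in\QQ_{\Sigma^-}}\FFF(U,S)~\longrightarrow~\FFF(M,\Sigma)\quad.
\end{equation}

\begin{defi}\label{def:add}
An FQFT is \emph{additive} if $\kappa_{(M,\Sigma)}$ is an isomorphism for all $(M,\Sigma)$. The additive objects of $\FQFT_m^W$ form the full subcategory $\FQFT_m^{W,\add}$.
\end{defi}

This is \cite[Definition 4.5]{BMS}, because the category called $\RC_{(M,\Sigma)}$ there is exactly $\QQ_{\Sigma^-}$.


\section{\label{sec:equivalence}The equivalence theorem}
We begin with the functor of \cite[Construction 5.1]{BMS} and verify that it is well defined.

\begin{constr}\label{constr:F}
We define $\bbF:\AQFT_m^W\to\FQFT_m^W$. Let $\AAA\in\AQFT_m^W$. For an operation $\und\alpha:\und V\to N$ defined on collars $V_i\subseteq M_i$, put $\AAA\{\und\alpha\}\coloneqq\AAA(\und\alpha)\,\AAA(\iota_{\und V}^{\und M})^{-1}$. This morphism does not change when the collars are shrunk. Set
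\begin{equation}\label{eqn:F}
\bbF_\AAA(M,\Sigma)\,\coloneqq\,\AAA(M)\quad,\qquad
\bbF_\AAA[N,\und\alpha,\beta]\,\coloneqq\,\AAA\{\beta\}^{-1}\,\AAA\{\und\alpha\}\quad.
\end{equation}
The last expression is unchanged when $\und\alpha$ and $\beta$ are postcomposed with the same Cauchy morphism. It may therefore be computed in any region $Z\subseteq N$ containing the incoming and outgoing surfaces, and it depends only on the equivalence class.

Identities and permutations are clearly preserved. For a composite \eqref{eqn:composite}, we compute $\bbF_\AAA(b)$ in $N^+$ and $\bbF_\AAA(a_i)$ in $L_i^-$. Since $p\,\alpha_i=q_i\,\delta_i$ on $O_i$, we have $\AAA(p)\,\AAA\{\und\alpha\}=\AAA(\und q)\bigotimes_i\AAA\{\delta_i\}$ and hence
\begin{equation}
\bbF_\AAA(b\,\und a)\,=\,\AAA\{\beta\}^{-1}\,\AAA(p)^{-1}\,\AAA(\und q)\,\bigotimes\nolimits_i\AAA\{\und\gamma_i\}\,=\,\bbF_\AAA(b)\,\bigotimes\nolimits_i\bbF_\AAA(a_i)\quad.
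\end{equation}
So $\bbF_\AAA$ is an FQFT. By \eqref{eqn:F}, it satisfies the time-slice axiom and $\bbF_\AAA\eb{\und f}=\AAA(\und f)$. A morphism $\zeta$ of AQFTs is sent to $(\bbF_\zeta)_{(M,\Sigma)}\coloneqq\zeta_M$, which is multinatural by \eqref{eqn:F}.
\end{constr}

The functor in the other direction needs neither of the two axioms.

\begin{constr}\label{constr:A}
We define $\bbA:\FQFT_m\to\AQFT_m$. For $\FFF\in\FQFT_m$, set
\begin{equation}
\bbA_\FFF(M)\,\coloneqq\,\colim_{(U,S)\in\QQ_M}\FFF(U,S)\quad,
\end{equation}
with coprojections $\lambda_{(U,S)}$. For a bounded operation $\und g:\und L\to M$ and Cauchy surfaces $\und R$ of $\und L$, choose $(U,S)\in\QQ_M$ which receives $\und g$ and put
\begin{equation}
\lambda(\und g)\,\coloneqq\,\lambda_{(U,S)}\,\FFF\eb{\und g}\,:\,\FFF(\und L,\und R)~\longrightarrow~\bbA_\FFF(M)\quad.
\end{equation}
By \eqref{eqn:embcomp}, every larger element of $\QQ_M$ also receives $\und g$ and yields the same morphism. As $\QQ_M$ is directed, $\lambda(\und g)$ is independent of the choice. In particular $\lambda(\iota_U^M)=\lambda_{(U,S)}$, and \eqref{eqn:embcomp} gives
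\begin{equation}\label{eqn:right}
\lambda(\und g)\,\FFF\eb{\uund h}\,=\,\lambda(\und g\,\uund h)
\end{equation}
for all embedding bordisms $\eb{\und h_i}$ with targets $(L_i,R_i)$.

Now let $\und f:\und M\to N$ be any operation in $\PP_m$. The tensor product $\bbA_\FFF(\und M)$ is the colimit of the $\FFF(\und U,\und S)$ over $\prod_i\QQ_{M_i}$, with coprojections $\lambda_{(\und U,\und S)}$. The restrictions $\und f\vert_{\und U}$ are bounded, and the morphisms $\lambda(\und f\vert_{\und U})$ form a cocone by \eqref{eqn:right}. We define $\bbA_\FFF(\und f):\bbA_\FFF(\und M)\to\bbA_\FFF(N)$ by
\begin{equation}\label{eqn:A}
\bbA_\FFF(\und f)\,\lambda_{(\und U,\und S)}\,=\,\lambda(\und f\vert_{\und U})\quad.
\end{equation}
This includes arity $0$, where the index set is a point. Identities and permutations are preserved by \eqref{eqn:A}. If $\und g_i$ are bounded operations with targets $M_i$, received by $(U_i,S_i)$, then precomposing \eqref{eqn:A} with $\FFF\eb{\uund g}$ and using \eqref{eqn:right} gives $\bbA_\FFF(\und f)\,\lambda(\uund g)=\lambda(\und f\,\uund g)$. For arbitrary operations $\und f'_i$ with targets $M_i$ it follows that
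\begin{equation}
\bbA_\FFF(\und f)\,\bbA_\FFF(\uund f')\,\lambda_{(\uund U,\uund S)}
\,=\,\bbA_\FFF(\und f)\,\lambda(\uund f'\vert_{\uund U})
\,=\,\lambda(\und f\,\uund f'\vert_{\uund U})
\,=\,\bbA_\FFF(\und f\,\uund f')\,\lambda_{(\uund U,\uund S)}\quad.
\end{equation}
Hence $\bbA_\FFF$ preserves compositions and is an AQFT.

A morphism $\zeta:\FFF\Rightarrow\GGG$ induces, functorially, morphisms $(\bbA_\zeta)_M$ between the colimits. They satisfy $(\bbA_\zeta)_M\,\lambda(\und g)=\lambda(\und g)\,\zeta_{(\und L,\und R)}$, so they are multinatural by \eqref{eqn:A}.
\end{constr}

\begin{lem}\label{lem:union}
Let $\FFF\in\FQFT_m$, and let $(X_j)$ be an increasing family of regions covering $M$, indexed by a directed set. Then the morphisms $\bbA_\FFF(\iota_{X_j}^M)$ exhibit $\bbA_\FFF(M)$ as $\colim_j\bbA_\FFF(X_j)$. In particular, $\bbA_\FFF$ is additive.
\end{lem}
\begin{proof}
Each compact subset of $M$ lies in some $X_j$, so $\QQ_M$ is the directed union of the $\QQ_{X_j}$. A cocone on $\QQ_M$ is therefore the same as a compatible family of cocones on the $\QQ_{X_j}$. This is the first claim, because by \eqref{eqn:A} inclusions of regions act through the inclusions of index sets. For the second claim take the family $\RC_M$, which is directed and covers $M$ by Lemma \ref{lem:geo}~(a).
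\end{proof}

The domain of \eqref{eqn:kappa} is $\bbA_\FFF(\Sigma^-)$. Hence we have morphisms $\kappa_{(M,\Sigma)}:\bbA_\FFF(\Sigma^-)\to\FFF(M,\Sigma)$, which are natural in $\FFF$. They are also natural for embedding bordisms.

\begin{lem}\label{lem:kappa}
Let $\FFF\in\FQFT_m$ and let $\eb{\und f}:(\und M,\und\Sigma)\to(N,\Sigma')$ be an embedding bordism. Then $\und f$ restricts to an operation $\und f^-:\und{\Sigma^-}\to\Sigma'^-$ in $\PP_m$, and
\begin{equation}\label{eqn:kappanat}
\kappa_{(N,\Sigma')}\,\bbA_\FFF(\und f^-)\,=\,\FFF\eb{\und f}\,\kappa_{(\und M,\und\Sigma)}\quad.
\end{equation}
\end{lem}
\begin{proof}
We have $f_i(\Sigma_i^-)\subseteq I^-_N(f_i(\Sigma_i))\subseteq I_N^-(J_N^-(\Sigma'))=\Sigma'^-$. Given $(U_i,S_i)\in\QQ_{\Sigma_i^-}$, choose $(U',S')\in\QQ_{\Sigma'^-}$ which receives $\und f^-\vert_{\und U}$. After precomposition with $\lambda_{(\und U,\und S)}$, the two sides of \eqref{eqn:kappanat} become the values of $\FFF$ on the composites of embedding bordisms
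\[
(\und U,\und S)\to(U',S')\to(N,\Sigma')\qquad\text{and}\qquad(\und U,\und S)\to(\und M,\und\Sigma)\to(N,\Sigma')\quad.
\]
Both composites equal $\eb{\und f\vert_{\und U}}$ by \eqref{eqn:embcomp}.
\end{proof}

We can now prove the theorem of Bunk, MacManus and Schenkel \cite[Theorem 5.7]{BMS}.

\begin{theo}\label{theo:equivalence}
For every $m\geq1$ and every cocomplete closed symmetric monoidal category $\TT$, the functors $\bbF$ and $\bbA$ restrict to mutually quasi-inverse equivalences between $\AQFT_m^{W,\add}$ and $\FQFT_m^{W,\add}$.
\end{theo}
\begin{proof}
Let $\AAA\in\AQFT_m^{W,\add}$ and $\FFF\coloneqq\bbF_\AAA$. The diagram $\FFF$ on $\QQ_M$ is the pullback of the diagram $\AAA$ on $\RC_M$ along $(U,S)\mapsto U$. This map is a monotone surjection between directed sets, so pulling back does not change the colimit. By additivity of $\AAA$, the morphisms $\AAA(\iota_U^M)$ thus induce an isomorphism
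\begin{equation}
\epsilon_M\,:\,\bbA_\FFF(M)~\longrightarrow~\AAA(M)\quad,
\end{equation}
which is natural in $\AAA$. It satisfies $\epsilon_M\,\lambda(\und g)=\AAA(\und g)$ for all bounded $\und g$, so it is multinatural in $M$ by \eqref{eqn:A}. Moreover $\kappa_{(M,\Sigma)}=\AAA(\iota_{\Sigma^-}^M)\,\epsilon_{\Sigma^-}$, and this is invertible because $\iota_{\Sigma^-}^M$ is Cauchy by Lemma \ref{lem:geo}~(c). Hence $\bbF_\AAA\in\FQFT_m^{W,\add}$ and $\bbA\circ\bbF\cong\id$.
\sk

Conversely, let $\FFF\in\FQFT_m^{W,\add}$ and $\AAA\coloneqq\bbA_\FFF$, which is additive by Lemma \ref{lem:union}. All $\kappa_{(M,\Sigma)}$ are invertible by hypothesis. For Cauchy surfaces $\Sigma\leq\Sigma'$ of $M$, Lemma \ref{lem:kappa} applied to the Cauchy bordism $\eb{\id_M}:(M,\Sigma)\to(M,\Sigma')$ shows that $\AAA(\Sigma^-)\to\AAA(\Sigma'^-)$ is invertible. The regions $\Sigma^-$ form a directed cover of $M$ by Lemma \ref{lem:geo}~(a) and (b). By Lemma \ref{lem:union}, $\AAA(M)$ is therefore the colimit of a directed system of isomorphisms, so its coprojections $\AAA(\iota_{\Sigma^-}^M)$ are invertible. We obtain isomorphisms
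\begin{equation}
\theta_{(M,\Sigma)}\,\coloneqq\,\AAA(\iota_{\Sigma^-}^M)\,\kappa_{(M,\Sigma)}^{-1}\,:\,\FFF(M,\Sigma)~\longrightarrow~\AAA(M)\quad,
\end{equation}
which are natural in $\FFF$. By Lemma \ref{lem:kappa}, every embedding bordism $\eb{\und f}:(\und M,\und\Sigma)\to(N,\Sigma')$ satisfies
\begin{equation}\label{eqn:theta}
\theta_{(N,\Sigma')}\,\FFF\eb{\und f}\,=\,\AAA(\und f)\,\theta_{(\und M,\und\Sigma)}\quad.
\end{equation}
A Cauchy morphism $f:M\to N$ defines a Cauchy bordism $\eb f:(M,\Sigma)\to(N,f(\Sigma))$, so $\AAA(f)$ is invertible by \eqref{eqn:theta}. Hence $\AAA\in\AQFT_m^{W,\add}$. Finally, by \eqref{eqn:theta}, conjugation with $\theta$ turns formula \eqref{eqn:zigzag} for $\FFF[N,\und\alpha,\beta]$ into formula \eqref{eqn:F} for $\bbF_\AAA[N,\und\alpha,\beta]$. Thus $\theta:\FFF\Rightarrow\bbF_\AAA$ is multinatural for all bordisms, and $\id\cong\bbF\circ\bbA$.
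\end{proof}

\begin{rem}\label{rem:same}
On $\FQFT_m^{W,\add}$, our $\bbA$ is the functor of \cite[Construction 5.4]{BMS}, up to the choice of colimits. That functor assigns to $M$ the colimit of $\Sigma\mapsto\FFF(M,\Sigma)$ over the Cauchy surfaces of $M$. By \eqref{eqn:theta}, the isomorphisms $\theta_{(M,\Sigma)}$ form a cocone on this directed diagram, hence a colimit cocone, and they are natural in $\FFF$. In terms of this cocone, the action of an operation $\und f:\und M\to N$ is defined in \cite{BMS} by the equations
\[
\bbA_\FFF(\und f)\,\theta_{(\und M,\und\Sigma)}\,\FFF\eb{\iota_{\und U}^{\und M}}\,=\,\theta_{(N,\Sigma')}\,\FFF\eb{\und f\vert_{\und U}}\quad,
\]
where $(U_i,S_i)\in\QQ_{\Sigma_i^-}$ and $\Sigma'$ is chosen so that $\und f\vert_{\und U}$ satisfies \eqref{eqn:strong}. Our $\bbA_\FFF(\und f)$ satisfies them, since by \eqref{eqn:theta} both sides equal $\bbA_\FFF(\und f\vert_{\und U})\,\theta_{(\und U,\und S)}$. So Theorem \ref{theo:equivalence} also shows that the two specific functors of \cite{BMS} are quasi-inverse.
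\end{rem}


\appendix
\section{\label{app:Lorentz}Lorentzian geometric details}
Curves are piecewise smooth. We use the following textbook facts, see \cite[Chapter 14]{ONeill}. For every subset $A\subseteq M$, the set $I^\pm_M(A)$ is open and equals both $I^\pm_M(J^\pm_M(A))$ and $J^\pm_M(I^\pm_M(A))$. In particular it is a region. A Cauchy surface $\Sigma$ decomposes $M$ into the disjoint sets $I^-_M(\Sigma)$, $\Sigma$ and $I^+_M(\Sigma)$, and it is a Cauchy surface of every region that contains it.
\sk

We also use Geroch's theorem \cite{Geroch}, see also \cite[Section 2]{BS03}. A time-oriented Lorentzian manifold has a Cauchy surface if and only if it is strongly causal and all sets $J^+_M(x)\cap J^-_M(y)$ are compact. In this case there is a continuous function $t:M\to\mathbb R$, strictly increasing along future-directed causal curves, such that $t^{-1}(c)$ is a Cauchy surface for every $c\in\mathbb R$. (The theorem is applied to each connected component, and it is trivial for $m=1$.) The criterion passes to regions, which is why they are spacetimes.
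\sk

The statements of the next lemma are known. The proof of (b) is taken from \cite[Lemma 3.2]{BPS}.

\begin{lem}\label{lem:geo}
Let $M$ be a spacetime.
\begin{itemize}
\item[(a)] Every compact $K\subseteq M$ lies in some $U\Subset M$, and in $\Sigma^-$ for some Cauchy surface $\Sigma$ of $M$.
\item[(b)] The Cauchy surfaces of $M$ form a directed set under $\leq$.
\item[(c)] Cauchy morphisms map Cauchy surfaces to Cauchy surfaces. For every Cauchy surface $\Sigma$ of $M$, the inclusion $\Sigma^-\subseteq M$ is a Cauchy morphism.
\item[(d)] If $P\subseteq M$ is open and $\Sigma$ is a Cauchy surface of both $P$ and $M$, then $P$ is causally convex.
\end{itemize}
\end{lem}
\begin{proof}
(a) By compactness there is a finite set $F\subset M$ with $K\subseteq U\coloneqq I^+_M(F)\cap I^-_M(F)$. The region $U$ lies in the compact set $\bigcup_{x,y\in F}J^+_M(x)\cap J^-_M(y)$. For the second claim take $\Sigma=t^{-1}(c)$, with $c$ larger than all values of $t$ on $K$.

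(b) Given $\Sigma_1$ and $\Sigma_2$, put $\Sigma\coloneqq(\Sigma_1\cup\Sigma_2)\setminus(\Sigma_1^-\cup\Sigma_2^-)$. An inextendible future-directed timelike curve which meets $\Sigma_i$ at the parameter $s_i$ meets $\Sigma$ precisely at $\max(s_1,s_2)$. So $\Sigma$ is a Cauchy surface and $\Sigma_1,\Sigma_2\leq\Sigma$.

(c) Suppose that a region $X\subseteq M$ meets every inextendible timelike curve of $M$. By causal convexity, the part of such a curve inside $X$ is a single inextendible curve of $X$. Hence each Cauchy surface of $X$ is one of $M$. This applies to the image of a Cauchy morphism and to $X=\Sigma^-$.

(d) Let $z\in J^+_M(P)\cap J^-_M(P)$. Since $P$ is open, $J^\pm_M(P)=I^\pm_M(P)$. So there is an inextendible timelike curve through $z$ which visits $P$ both before and after $z$. If $z\notin P$, it contains two disjoint segments which are inextendible curves of $P$. It then meets $\Sigma$ twice, a contradiction.
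\end{proof}


\begin{thebibliography}{99}

\bibitem{Atiyah} M.~Atiyah, \emph{Topological quantum field theories}, Publ.\ Math.\ IH\'ES \textbf{68}, 175--186 (1988).

\bibitem{BCGS} M.~Benini, V.~Carmona, A.~Grant-Stuart and A.~Schenkel, \emph{On the equivalence of AQFTs and prefactorization algebras}, arXiv:2412.07318.

\bibitem{BPS} M.~Benini, M.~Perin and A.~Schenkel, \emph{Model-independent comparison between factorization algebras and algebraic quantum field theory on Lorentzian manifolds}, Commun.\ Math.\ Phys.\ \textbf{377}, 971--997 (2020), arXiv:1903.03396.

\bibitem{BS03} A.~N.~Bernal and M.~S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Commun.\ Math.\ Phys.\ \textbf{243}, 461--470 (2003), arXiv:gr-qc/0306108.

\bibitem{BS06} A.~N.~Bernal and M.~S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett.\ Math.\ Phys.\ \textbf{77}, 183--197 (2006).

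\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle: A new paradigm for local quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{237}, 31--68 (2003).

\bibitem{BMS1} S.~Bunk, J.~MacManus and A.~Schenkel, \emph{Lorentzian bordisms in algebraic quantum field theory}, Lett.\ Math.\ Phys.\ \textbf{115}, 16 (2025), arXiv:2308.01026.

\bibitem{BMS} S.~Bunk, J.~MacManus and A.~Schenkel, \emph{An equivalence theorem for algebraic and functorial QFT}, arXiv:2504.15759. Numbering refers to the version of July 2026.

\bibitem{Geroch} R.~Geroch, \emph{Domain of dependence}, J.\ Math.\ Phys.\ \textbf{11}, 437--449 (1970).

\bibitem{HK} R.~Haag and D.~Kastler, \emph{An algebraic approach to quantum field theory}, J.\ Math.\ Phys.\ \textbf{5}, 848--861 (1964).

\bibitem{JF} T.~Johnson-Freyd, \emph{Heisenberg-picture quantum field theory}, in: Representation Theory, Mathematical Physics, and Integrable Systems, Progr.\ Math.\ \textbf{340} (2021), arXiv:1508.05908.

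\bibitem{ONeill} B.~O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, New York (1983).

\bibitem{Schreiber} U.~Schreiber, \emph{AQFT from $n$-functorial QFT}, Commun.\ Math.\ Phys.\ \textbf{291}, 357--401 (2009), arXiv:0806.1079.

\bibitem{Segal} G.~Segal, \emph{The definition of conformal field theory}, in: Topology, Geometry and Quantum Field Theory, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{308} (2004).

\bibitem{ST} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, in: Mathematical Foundations of Quantum Field Theory and Perturbative String Theory, Proc.\ Sympos.\ Pure Math.\ \textbf{83} (2011).

\end{thebibliography}

\end{document}
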